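\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hg}{\mathcal H}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Eg}{\mathcal E}
\newcommand{\Rg}{\mathcal R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\la}{\langle\alpha\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On the nonlinear stability of laminar flows between plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
Let $(U(y),0)$ be a laminar flow in the channel $\R\times[-1,1]$, with $U\in C^3([-1,1])$ and $U''\neq0$, and let the traction be prescribed on both plates. We prove that, at large Reynolds number $\epsilon^{-1}$, the flow is asymptotically stable under the two-dimensional Navier--Stokes equations. The periodic perturbation is only required to have vorticity of $L^2$ norm $\delta\leq\delta_0$, where $\delta_0$ does not depend on $\epsilon$. More is shown in two cases:
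\begin{itemize}
\item If also $U'\neq0$, the non-laminar part of the solution decays at the rate $\epsilon^{1/3}$ of the linear theory, after a delay of order at most $\delta^{4/3}/\epsilon$. The dependence on the period is explicit for periods much smaller than $\epsilon^{-1}$.
\item If $\max|U'''|<\frac\pi2\min|U''|$, the flow attracts perturbations of every size, at every Reynolds number and for every period.
\end{itemize}
\end{abstract}

\section{Introduction}
Let $D=(\R/L\Z)\times(-1,1)$ be a channel of period $L>0$, with coordinates $(x,y)$. Given a profile $U:[-1,1]\to\R$, we study the system
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t{\bf v}-\epsilon\Delta{\bf v}+{\bf v}\cdot\nabla{\bf v}+\nabla p=-\epsilon U''\,\hat i_1\,,\quad \Div{\bf v}=0&\text{in }\R_+\times D\,,\\
v_2=0\,,\quad \partial_yv_1=U'&\text{on }\R_+\times\partial D\,.
\end{cases}
\end{equation}
Here $\hat i_1=(1,0)$, the pressure $p$ is periodic, and $\epsilon^{-1}$ is the Reynolds number. The second line prescribes the traction on the plates. The laminar flow $U\hat i_1$ is a steady solution for every $\epsilon$. For quadratic $U$ the force is the constant pressure gradient of a Couette--Poiseuille flow.

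The linearized problem was analysed by Almog and Helffer \cite{AH1}, for both prescribed traction and no-slip conditions. They assume that $U'\neq0$, and that either $U''\neq0$ or $U$ is nearly linear. For small $L\epsilon$ they show that the $x$-dependent modes decay at a rate proportional to $\epsilon[L\epsilon]^{-2/3}$. Further profiles are treated in \cite{AH2,AH3}. The question behind this work, raised in the introduction of \cite{AH1}, is nonlinear: how large may a perturbation be if the flow is to return to its laminar state?

The known answers in Sobolev spaces require the amplitude to be a positive power of $\epsilon$. For Couette flow on $\mathbb T\times\R$, decay at the linear rate holds for amplitudes $\epsilon^{1/2}$ when the vorticity is essentially in $L^2$ \cite{MZ1}, and this exponent is optimal \cite{LMZ}. For smoother data it holds for amplitudes $\epsilon^{1/3}$ \cite{MZ2,WZ}. The exponent $1/2$ has been obtained for monotone flows on $\mathbb T\times\R$ \cite{LZ}, for nearly Couette flows with Navier conditions \cite{BHIW}, and with no-slip conditions \cite{CLWZ,LSZ}. For Poiseuille flow see \cite{CZEW,DL,Ch}. Amplitudes independent of $\epsilon$ are allowed near Couette flow in Gevrey classes \cite{BMV}, where nonlinear inviscid damping is available. It is not available in $L^2$, since the Euler equations have non-laminar steady states arbitrarily close to Couette flow in that norm \cite{LinZeng}. There is one elementary exception. If $U$ is quadratic, the enstrophy of the perturbation decreases, and every solution of \eqref{eq:NS} becomes laminar at the slow rate $\epsilon$.

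We prove that, for \emph{every} profile with $U''\neq0$, the basin of attraction contains an $L^2$ ball of vorticities whose radius does not depend on $\epsilon$. For the monotone flows of \cite{AH1} with $U''\neq0$, we also show that the rate of the linear theory is recovered throughout such a ball, after an explicit delay. At amplitude $\epsilon^{1/2}$ the delay is negligible and the usual form of a threshold theorem results. To our knowledge, no basin independent of $\epsilon$ was known for general convex profiles, and the second result is new even for quadratic ones.

The proof combines three estimates.
\begin{enumerate}
\item Arnold's functional for flows with monotone vorticity \cite{Ar,MP} is conserved by the nonlinear Euler dynamics. Viscosity can make it grow, but only on the time scale $\epsilon^{-1}$. (Gallay and \v Sver\'ak \cite{GS} used a functional of this type for the viscous Oseen vortex.)
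\item The Rayleigh operator has no eigenvalues, so a small perturbation that depends on $x$ cannot remain at large scales. This is the mechanism of \cite{CKRZ}, applied to linearized fluid flows in \cite{LX}. We obtain it from a resolvent estimate by Fourier transform in time, as in \cite{BZ}.
\item What survives after a time much shorter than $\epsilon^{-1}$ is therefore mostly a smooth function of $y$. We add it to the background flow, which remains convex, and build a new Arnold functional around the result.
\end{enumerate}
Each repetition halves the perturbation. Moving the mean flow into the background is a familiar device (see \cite{BHIW,LSZ}). What matters here is that the nonlinear term does not appear in the first estimate at all, and enters the second without any negative power of $\epsilon$.

Our results do not cover no-slip conditions, or profiles for which $U''$ vanishes. The first estimate is lost in both cases.

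Section \ref{sec:2} states the results. Arnold's functional is studied in Section \ref{sec:3} and the Rayleigh operator in Section \ref{sec:4}. Section \ref{sec:5} carries out one step of the iteration, and Section \ref{sec:6} completes the proofs.

\section{Vorticity formulation and main results}\label{sec:2}
\subsection{Zero flux solutions}
The integral $\int_D(v_1-U)$ is conserved by \eqref{eq:NS}. Since adding a constant to $U$ does not change the system, we may assume that this integral is zero. Let $\omega=\partial_yv_1-\partial_xv_2$ and $\nabla_\perp=(\partial_y,-\partial_x)$. Then \eqref{eq:NS} takes the form
\begin{equation}\label{eq:vort}
\begin{cases}
\partial_t\omega+{\bf v}\cdot\nabla\omega=\epsilon\Delta(\omega-U')&\text{in }\R_+\times D\,,\\
{\bf v}=U\hat i_1+\nabla_\perp\psi\,,\quad\Delta\psi=\omega-U'&\text{in }\R_+\times D\,,\\
\psi=0\,,\quad\omega=U'&\text{on }\R_+\times\partial D\,.
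\end{cases}
\end{equation}
By the standard two-dimensional theory, each $\omega(0)\in L^2(D)$ gives rise to a unique solution with
\[
\omega-U'\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1_0)\,.
\]
For $t>0$ it belongs locally to $L^2_tH^2\cap H^1_tL^2$, which justifies the computations below.

\subsection{Longitudinal average}
Let $\Pi$ denote the average in $x$, and write $f_{\neq}=(I-\Pi)f$. Integrals over $D$ are taken with respect to $L^{-1}dx\,dy$, so that a function of $y$ alone has the same norm $\|\cdot\|_2$ on $D$ and on $(-1,1)$. Primes denote derivatives in $y$. The size of the initial perturbation is
\[
\delta=\|\omega(0)-U'\|_2\,.
\]

\subsection{Main results}
The following assumption is in force throughout:
\begin{equation}\label{eq:ass}
U\in C^3([-1,1])\,,\qquad U''\neq0\ \text{ in }[-1,1]\,.
\end{equation}
Changing the signs of $x$, $v_1$ and $U$ if necessary, we take $U''>0$ in all proofs.

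\begin{theorem}\label{thm:1}
There exists $C>0$, depending only on $U$, with the following property. For all $L>0$ and $\Lambda>0$ there exist $\epsilon_0>0$ and $\delta_0>0$ such that, if $0<\epsilon\leq\epsilon_0$ and $\delta\leq\delta_0$, then for all $t\geq0$
\begin{equation}\label{eq:main1}
\|\omega(t)-U'\|_2\leq C\delta\,e^{-\pi^2\epsilon t/4}
\end{equation}
and
\begin{equation}\label{eq:main2}
\|(I-\Pi)\omega(t)\|_2\leq C\delta\,e^{-\Lambda\epsilon t}\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
Suppose in addition that $U'\neq0$ in $[-1,1]$. There exist positive $C$, $\Upsilon$ and $c_0$, depending only on $U$, such that the following holds whenever $L\geq1$, $0<L\epsilon\leq c_0$ and $L\delta\leq c_0$. The estimate \eqref{eq:main1} is satisfied, and for all $t\geq0$
\begin{equation}\label{eq:main3}
\|(I-\Pi)\omega(t)\|_2\leq C\delta\,e^{-\Upsilon\epsilon[L\epsilon]^{-2/3}(t-T_*)_+}\,,\qquad T_*=C\,\frac{[L\delta]^{4/3}}{\epsilon}\,.
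\end{equation}
\end{theorem}

When $U''$ does not vary too fast, no smallness is needed.

\begin{theorem}\label{thm:3}
Let $m=\min|U''|$ and $\bar m=\max|U''|$, and suppose that $\|U'''\|_\infty<\pi m/2$. Then for all $\epsilon>0$, $L>0$, $\delta\geq0$ and $t\geq0$,
\[
\|\omega(t)-U'\|_2\leq\Big(\frac{\bar m}{m}\Big)^{3/2}\delta\,e^{-\Upsilon\epsilon t}\,,\qquad
\Upsilon=\frac{\pi^2}{4\bar m}\Big(m-\frac2\pi\|U'''\|_\infty\Big)\,.
\]
\end{theorem}

\begin{remark}~
\begin{itemize}
\item The rate in \eqref{eq:main1} is attained by the exact solution $U'+\delta e^{-\pi^2\epsilon t/4}\cos(\pi y/2)$.
\item By \eqref{eq:main1}, the ball of radius $\delta_0$ contains no other steady state, travelling wave or time-periodic solution, however large the Reynolds number.
\item The rate in \eqref{eq:main3} and the range of $(\epsilon,L)$ are of the same form as in \cite{AH1}. If $\delta\leq(\epsilon/L)^{1/2}$, then $\epsilon[L\epsilon]^{-2/3}T_*\leq C$, and the delay can be absorbed in the prefactor.
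\item The exponent $4/3$ agrees with a heuristic count: a cat's eye of width $a$ carries vorticity of norm $a^{3/2}$ and diffuses in time $a^2/\epsilon$. We do not prove that this exponent is optimal.
\end{itemize}
\end{remark}

\section{Arnold's functional for a moving laminar flow}\label{sec:3}
\subsection{Reference flows}
For $j\geq1$ set $\lambda_j=(j\pi/2)^2$. A \emph{reference flow of bandwidth $N\geq1$} on $[t_0,\infty)$ is a function $W=U+z$ with
\[
z(t,y)=\sum_{\lambda_j\leq N^2}\gamma_j(t)\cos\big(\lambda_j^{1/2}(y+1)\big)\,,\qquad\gamma_j(t)=\gamma_j(t_0)e^{-\epsilon\lambda_j(t-t_0)}\in\R\,.
\]
Thus $\partial_tz=\epsilon z''$, and $W\hat i_1$ is a zero flux solution of \eqref{eq:NS}. Put $|z|_*=\sum\lambda_j|\gamma_j|$. The sum has at most $N$ terms and $\lambda_j>1$, whence
\begin{gather}
\max_{0\leq k\leq2}\|z^{(k)}\|_\infty\leq|z|_*\,,\qquad\|z'''\|_\infty\leq N|z|_*\,,\qquad\|z^{(4)}\|_\infty\leq N^2|z|_*\,,\label{eq:z1}\\
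|z|_*\leq N^{3/2}\|z'\|_2\,,\qquad\|z^{(4)}\|_2\leq N^3\|z'\|_2\,.\label{eq:z2}
\end{gather}
The quantities $|z|_*$, $\|z^{(4)}\|_2$ and $e^{\pi^2\epsilon t/4}\|z'\|_2$ are nonincreasing in $t$.

Let $P_N$ be the orthogonal projection of $L^2(D)$ onto the span of the functions $\sin(\lambda_j^{1/2}(y+1))$ with $\lambda_j\leq N^2$. Every real element of its range equals $z'(t_0)$ for exactly one such $z$.

Given a solution of \eqref{eq:vort} and a reference flow, we write
\[
\theta=\omega-W'\,,\qquad{\bf u}={\bf v}-W\hat i_1=\nabla_\perp\phi\,.
\]
Then $\Delta\phi=\theta$, both $\phi$ and $\theta$ vanish on $\partial D$, and
\begin{equation}\label{eq:theta}
\partial_t\theta+W\partial_x\theta-W''\partial_x\phi+\Div({\bf u}\theta)=\epsilon\Delta\theta\,.
\end{equation}

\subsection{The basic inequality}
Suppose that $0<m\leq W''\leq\bar m$ on some time interval. Let $w(t,\cdot)$ be the $C^1$ extension of $W'(t,\cdot)$ to $\R$ that is affine on each side of $[-1,1]$. It is an increasing bijection of $\R$. Define $Z(t,x,y)$ by
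\[
w(t,y+Z)=\omega(t,x,y)\,,
\]
and set
\[
\Hg(t)=\int_D\int_y^{y+Z}\big(\omega(t,x,y)-w(t,\sigma)\big)\,d\sigma\,.
\]
Since $m\leq w'\leq\bar m$, we have $Z\in H^1_0(D)$ whenever $\theta\in H^1_0(D)$, and
\begin{equation}\label{eq:equiv}
m|Z|\leq|\theta|\leq\bar m|Z|\,,\qquad\frac m2\|Z\|_2^2\leq\Hg\leq\frac{\bar m}2\|Z\|_2^2\,.
\end{equation}

\begin{lemma}\label{lem:arnold}
For solutions of any size,
\begin{equation}\label{eq:arnold}
\frac{d\Hg}{dt}+\epsilon m\|\nabla Z\|_2^2\leq\epsilon\|W'''\|_\infty\|Z\|_2\|\partial_yZ\|_2+\frac\epsilon2\|z^{(4)}\|_\infty\|Z\|_2^2\,.
\end{equation}
\end{lemma}
\begin{proof}
The inner integrand of $\Hg$ vanishes at $\sigma=y+Z$. Hence
\[
\frac{d\Hg}{dt}=\int_DZ\,\partial_t\omega-\int_D\int_y^{y+Z}\partial_tw(t,\sigma)\,d\sigma\,.
\]
By \eqref{eq:vort}, $\partial_t\omega=-{\bf v}\cdot\nabla\omega+\epsilon\Delta\theta+\partial_tw(t,y)$.

At a fixed time, $y+Z$ is a function of $\omega$ alone, so $\int_D(y+Z)\,{\bf v}\cdot\nabla\omega=0$. Moreover,
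\[
-\int_Dy\,{\bf v}\cdot\nabla\omega=\int_Dv_2\,\omega=-\int_D\partial_x\psi\,(U'+\Delta\psi)=0\,.
\]
The transport term therefore drops out, and
\begin{equation}\label{eq:dH}
\frac{d\Hg}{dt}=-\epsilon\int_D\nabla Z\cdot\nabla\theta+\int_D\int_y^{y+Z}\big(\partial_tw(t,y)-\partial_tw(t,\sigma)\big)\,d\sigma\,.
\end{equation}
The function $\partial_tw$ is Lipschitz on $\R$ with constant $\epsilon\|z^{(4)}\|_\infty$. This bounds the last term of \eqref{eq:dH} by the last term of \eqref{eq:arnold}. Finally, differentiating $\theta=w(y+Z)-w(y)$ gives
\begin{equation}\label{eq:grad}
\nabla\theta=w'(y+Z)\nabla Z+\big(0,\,w'(y+Z)-w'(y)\big)\,,
\end{equation}
and $|w'(y+Z)-w'(y)|\leq\|W'''\|_\infty|Z|$. Inserting this in \eqref{eq:dH} proves the lemma.
\end{proof}

\begin{corollary}\label{cor:arnold}
For every $r\geq1$ there exists $C_0=C_0(r)\geq1$ such that, if $r^{-1}\leq W''\leq r$ on $[t_0,t_0+\tau]$ and
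\begin{equation}\label{eq:short}
\epsilon\int_{t_0}^{t_0+\tau}\big(\|W'''\|_\infty^2+\|z^{(4)}\|_\infty\big)\,dt\leq1\,,
\end{equation}
then
\[
\sup_{[t_0,t_0+\tau]}\|\theta\|_2+\Big(\epsilon\int_{t_0}^{t_0+\tau}\|\nabla\theta\|_2^2\,dt\Big)^{1/2}\leq C_0\|\theta(t_0)\|_2\,.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:grad}, $\|\nabla\theta\|_2\leq r\|\nabla Z\|_2+\|W'''\|_\infty\|Z\|_2$. Together with \eqref{eq:equiv}, \eqref{eq:arnold} and Young's inequality, this gives
\[
\frac{d\Hg}{dt}+\frac{\epsilon}{4r^3}\|\nabla\theta\|_2^2\leq C(r)\,\epsilon\big(\|W'''\|_\infty^2+\|z^{(4)}\|_\infty\big)\Hg\,.
\]
We conclude by Gronwall's lemma and \eqref{eq:equiv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Take $W=U$ in Lemma \ref{lem:arnold}. Using $\|Z\|_2\leq\frac2\pi\|\partial_yZ\|_2$ twice, and then \eqref{eq:equiv}, we get
\[
\frac{d\Hg}{dt}\leq-\epsilon\Big(m-\frac2\pi\|U'''\|_\infty\Big)\frac{\pi^2}4\|Z\|_2^2\leq-2\Upsilon\epsilon\,\Hg\,.
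\]
It remains to note that $\|\theta\|_2^2\leq2\bar m^2\Hg/m$ and $\Hg(0)\leq\bar m\delta^2/(2m^2)$.\qed

\section{The inviscid operator}\label{sec:4}
In this section all functions are defined on $(-1,1)$ and may be complex valued. For real $\alpha$ and $c$ we estimate solutions of the Rayleigh equation
\begin{equation}\label{eq:ray}
(W-c)\theta-W''\phi=g_1+g_2'\,,\qquad\phi''-\alpha^2\phi=\theta\,,
\end{equation}
with $\phi,\theta\in H^1_0(-1,1)$ and $g_1,g_2\in L^2(-1,1)$. Note that $\phi\in C^2([-1,1])$.

We write $\|f\|_{1,\alpha}^2=\|f'\|_2^2+\alpha^2\|f\|_2^2$ and $\la=\max(1,|\alpha|)$. For $f\in H^1_0(-1,1)$ we have $\la\|f\|_2\leq\|f\|_{1,\alpha}$, and consequently
\begin{equation}\label{eq:sob}
\|f\|_\infty^2\leq\|f\|_2\|f'\|_2\leq\la^{-1}\|f\|_{1,\alpha}^2\,,\qquad\|\phi\|_{1,\alpha}\leq\la^{-1}\|\theta\|_2\,.
\end{equation}
We shall also use the identity underlying Howard's theorem \cite{Ho}. Wherever the real function $V$ does not vanish,
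\begin{equation}\label{eq:howard}
|f'|^2+\frac{V''}{V}|f|^2=V^2\Big|\Big(\frac fV\Big)'\Big|^2+\Big(\frac{V'}V|f|^2\Big)'\,.
\end{equation}

\subsection{Non-vanishing $U''$}
\begin{lemma}\label{lem:compact}
For all $L>0$ and $h>0$ there exists $C>0$ such that every solution of \eqref{eq:ray} with $W=U$, $c\in\R$ and $\alpha\in\frac{2\pi}L\Z\setminus\{0\}$ satisfies
\[
\|\theta\|_2\leq h\|\theta\|_{1,\alpha}+C\big(\|g_1\|_2+\|g_2\|_2\big)\,.
\]
\end{lemma}
\begin{proof}
There is nothing to prove if $h|\alpha|\geq1$, so it suffices to treat a single value of $\alpha$. If the claim fails, there are solutions with $\|\theta_n\|_2=1$, $\|\theta_n'\|_2\leq1/h$, and right-hand sides tending to zero in $H^{-1}$. Along a subsequence $\theta_n$ converges uniformly to some $\theta\neq0$. The equation bounds $c_n\theta_n$ in $H^{-1}$, so we may also assume that $c_n\to c$. In the limit,
\[
V\theta=U''\phi\,,\qquad V=U-c\,.
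\]
The strictly convex function $V$ has at most two zeros, and $\phi$ vanishes at each of them. On any component $I$ of $(-1,1)\setminus\{V=0\}$ we therefore have
\[
\int_I\Big(|\phi'|^2+\alpha^2|\phi|^2+\frac{V''}V|\phi|^2\Big)dy=0\,.
\]
If $V>0$ on $I$, this forces $\phi=0$ on $I$. If $V<0$ on $I$, any zero of $V$ at an end of $I$ is simple. Then $V'|\phi|^2/V$ tends to zero at both ends, and \eqref{eq:howard} again gives $\phi=0$ on $I$. Hence $\theta=0$, a contradiction.
\end{proof}

\subsection{Monotone flows}
Theorem \ref{thm:2} requires a quantitative estimate. It must be uniform over reference flows, whose third derivatives are not uniformly bounded. For $r\geq1$, let $\Sg_r$ be the set of real $W\in C^2([-1,1])$ such that
\[
r^{-1}\leq|W'|\leq r\,,\qquad r^{-1}\leq W''\leq r\,,\qquad W''(y)=\int_\R e^{i\xi y}\,d\mu(\xi)
\]
on $[-1,1]$, for some complex measure $\mu$ of total variation at most $r$.

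Any $U$ as in Theorem \ref{thm:2} (with $U''>0$) lies in some $\Sg_r$, because $U''$ extends to a function in $H^1(\R)$. If $U\in\Sg_{r/2}$, $r\geq2$ and $|z|_*\leq1/r$, then $U+z\in\Sg_r$.

The next result is close to \cite[Proposition 4.14]{AH1}. The idea of separating the value of $\phi$ at the critical layer and applying Hardy's inequality to the remainder is taken from there.

\begin{proposition}\label{prop:ray}
For every $r\geq1$ there exists $C>0$ such that, for all $W\in\Sg_r$, $\alpha,c\in\R$ and $h\in(0,1]$, every solution of \eqref{eq:ray} satisfies
\begin{equation}\label{eq:rayest}
\|\theta\|_2+h^{-1/2}\la^{1/2}\|\phi\|_{1,\alpha}\leq C\big(h\|\theta'\|_2+h^{-1}\|g_1\|_2+h^{-2}\|g_2\|_2\big)\,.
\end{equation}
\end{proposition}
\begin{proof}
Reflecting $y$ if necessary, we assume $W'>0$. All constants in this proof depend only on $r$. Let $V=W-c$, and let $y_c\in[-1,1]$ minimize $|V|$, so that $|V|\geq|y-y_c|/r$. Set
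\[
a=\frac{h^2}{V^2+h^2}\,,\qquad b=\frac V{V^2+h^2}\,.
\]
Then $\|a\|_1\leq Ch$, $\|a\|_2\leq Ch^{1/2}$, and
\[
\|b\|_2\leq Ch^{-1/2}\,,\quad\|b'\|_2\leq Ch^{-3/2}\,,\quad\|b\|_\infty\leq h^{-1}\,,\quad\|b'\|_\infty\leq Ch^{-2}\,.
\]
Since $a+bV=1$, equation \eqref{eq:ray} gives
\begin{equation}\label{eq:split}
\theta=a\theta+b\,(W''\phi+g_1+g_2')\,.
\end{equation}
Finally, put $\phi_c=\phi(y_c)$ and
\[
I=\|\phi\|_{1,\alpha}^2+\int_{-1}^1bW''|\phi|^2\,dy\,.
\]

\medskip\noindent{\em Step 1:} {\it We prove that}
\begin{equation}\label{eq:lower}
I\geq C^{-1}\|\phi\|_{1,\alpha}^2-C|\phi_c|\,\|\phi'\|_2\,.
\end{equation}
Write $f=\phi-\phi_c$, so that $|\phi|^2=|f|^2+2\Re(\bar\phi_cf)+|\phi_c|^2$. We treat the three terms in turn.

Let $V_0=W-W(y_c)$. For $y>y_c$ we have $b\geq0$, and for $y<y_c$ we have $b\geq1/V_0$. Hence
\[
\|\phi'\|_2^2+\int_{-1}^1bW''|f|^2\geq\int_{y_c}^1|f'|^2+J\,,\qquad J=\int_{-1}^{y_c}\Big(|f'|^2+\frac{W''}{V_0}|f|^2\Big)\,.
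\]
The function $\zeta=f/V_0$ is $C^1$ on $[-1,y_c]$. By \eqref{eq:howard},
\[
J=\int_{-1}^{y_c}V_0^2|\zeta'|^2+|V_0(-1)|\,W'(-1)\,|\zeta(-1)|^2\,.
\]
Hardy's inequality, with the boundary term retained, yields
\[
\int_{-1}^{y_c}|\zeta|^2\leq4\int_{-1}^{y_c}(y-y_c)^2|\zeta'|^2+2(1+y_c)|\zeta(-1)|^2\leq4r^2J\,.
\]
As $f'=V_0\zeta'+W'\zeta$, it follows that $\int_{-1}^{y_c}|f'|^2\leq CJ$. Thus
\begin{equation}\label{eq:t1}
\|\phi'\|_2^2+\int_{-1}^1bW''|f|^2\geq C^{-1}\|\phi'\|_2^2\,.
\end{equation}

Next, $|b|\leq r/|y-y_c|$ and $|f|\leq|y-y_c|^{1/2}\|\phi'\|_2$, so
\begin{equation}\label{eq:t2}
\Big|\int_{-1}^1bW''f\Big|\leq C\|\phi'\|_2\,.
\end{equation}

For the third term we may assume $\phi_c\neq0$. Then $\ell=1-|y_c|>0$, $V(y_c)=0$, and $|\phi_c|\leq\ell^{1/2}\|\phi'\|_2$. The region $|y-y_c|>\ell$ contributes at most $C\log(2/\ell)$ to $\int bW''$. For $|s|\leq\ell$ we compare $b(y_c+s)$ with
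\[
b_0(s)=\frac{ks}{k^2s^2+h^2}\,,\qquad k=W'(y_c)\,.
\]
The numbers $V(y_c+s)$ and $ks$ have the same sign, are at least $|s|/r$ in modulus, and differ by at most $rs^2/2$. The derivative of $v\mapsto v/(v^2+h^2)$ is at most $v^{-2}$ in modulus. Therefore $|b(y_c+s)-b_0(s)|\leq C$.

Now $b_0$ is odd, and $ks\,b_0(s)$ is increasing for $s>0$ with values in $[0,1]$. The second mean value theorem gives, for all $\xi\in\R$,
\[
\Big|\int_{-\ell}^\ell b_0(s)e^{i\xi s}\,ds\Big|\leq\frac2k\sup_{0<s_1<s_2}\Big|\int_{s_1}^{s_2}\frac{\sin\xi s}s\,ds\Big|\leq C\,.
\]
Integrating against $e^{i\xi y_c}d\mu(\xi)$, we conclude that $|\int bW''|\leq C\log(2/\ell)\leq C\ell^{-1/2}$. Hence
\begin{equation}\label{eq:t3}
|\phi_c|^2\Big|\int_{-1}^1bW''\Big|\leq C|\phi_c|\,\|\phi'\|_2\,.
\end{equation}
Together, \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} prove \eqref{eq:lower}.

\medskip\noindent{\em Step 2:} {\it We prove that}
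\begin{equation}\label{eq:phi}
\la^{1/2}\|\phi\|_{1,\alpha}\leq CR_h\,,\qquad R_h=h^{1/2}\|\theta\|_2+h^{-1/2}\|g_1\|_2+h^{-3/2}\|g_2\|_2\,.
\end{equation}
If $h\la\geq1$, this follows from \eqref{eq:sob}. Suppose then that $h\la<1$. Testing \eqref{eq:split} with $\bar\phi$ and using \eqref{eq:sob}, we get
\[
I=-\int_{-1}^1\big(a\theta\bar\phi+bg_1\bar\phi-g_2(b\bar\phi)'\big)\leq CR_h\big(\|\phi\|_\infty+h^{1/2}\|\phi'\|_2\big)\leq C\la^{-1/2}R_h\|\phi\|_{1,\alpha}\,.
\]
In view of \eqref{eq:lower},
\[
\|\phi\|_{1,\alpha}\leq C_1\big(|\phi_c|+\la^{-1/2}R_h\big)\,.
\]
If $\la\geq4C_1^2$, the term $C_1|\phi_c|$ is absorbed by means of \eqref{eq:sob}, and \eqref{eq:phi} follows.

For smaller $\alpha$ it suffices to show that $|\phi_c|\leq CR_h$, and we may again assume $V(y_c)=0$. Choose a subinterval of $[-1,1]$ of length $h$ with $y_c$ as an endpoint. Let $q$ be the symmetric tent function of height one supported there. Testing \eqref{eq:ray} with $q$ gives
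\[
\Big|\int_{-1}^1W''\phi\,q\Big|=\Big|\int_{-1}^1\big(V\theta q-g_1q+g_2q'\big)\Big|\leq ChR_h\,.
\]
The left-hand side is at least $h|\phi_c|/(2r)-Ch^{3/2}\|\phi'\|_2$. Since $\|\phi'\|_2\leq\|\theta\|_2$, we obtain $|\phi_c|\leq CR_h$.

\medskip\noindent{\em Step 3:} {\it We prove \eqref{eq:rayest}.}
Let $\Rg$ denote the sum in parentheses in \eqref{eq:rayest}. Testing \eqref{eq:split} with $\bar\theta$ and using $\|\theta\|_\infty^2\leq\|\theta\|_2\|\theta'\|_2$ yields
\[
\|\theta\|_2^2\leq C\big(\Rg+h^{-1/2}\|\phi\|_\infty\big)\|\theta\|_2+Ch^{-1}\|g_2\|_2\|\theta'\|_2\,.
\]
The last term is at most $C\Rg^2$, so $\|\theta\|_2\leq C(\Rg+h^{-1/2}\|\phi\|_\infty)$. Apply \eqref{eq:phi} with $\sigma h$ in place of $h$, where $0<\sigma\leq1$. By \eqref{eq:sob},
\[
h^{-1/2}\|\phi\|_\infty\leq Ch^{-1/2}R_{\sigma h}\leq C\big(\sigma^{1/2}\|\theta\|_2+\sigma^{-3/2}\Rg\big)\,.
\]
Fixing $\sigma$ sufficiently small, we get $\|\theta\|_2\leq C\Rg$. Then $h^{-1/2}R_h\leq C\Rg$, and \eqref{eq:phi} completes the proof.
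\end{proof}

\section{Mixing estimates}\label{sec:5}
We now show that, after a time of order $(\epsilon N^2)^{-1}$, most of the perturbation lies in the range of $P_N$. Fix $r\geq2$ such that $2/r\leq U''\leq r/2$. If $U'\neq0$ in $[-1,1]$, we also require $U\in\Sg_{r/2}$. Let $C_0=C_0(r)$ be given by Corollary \ref{cor:arnold}.

\begin{proposition}\label{prop:step}
There exist $K\geq1$, $\eta>0$ and $N_*\geq1$, depending only on $U$, and for each $N\geq N_*$ and $L>0$ a number $\eta_1=\eta_1(U,L,N)>0$, such that the following holds. Let $W=U+z$ be a reference flow of bandwidth $N\geq N_*$, let $\rho>0$, and suppose that
\begin{equation}\label{eq:hyp}
|z(t_0)|_*\leq\eta\,,\qquad\|z^{(4)}(t_0)\|_2\leq\eta N^{3/2}\,,\qquad\|\theta(t_0)\|_2\leq\rho\,.
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $\epsilon+\rho+|z(t_0)|_*\leq\eta_1$;
\item[\rm(b)] $U'\neq0$ in $[-1,1]$, $L\geq1$, $L\epsilon N^3\leq1$ and $L\rho N^{3/2}\leq\eta$.
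\end{enumerate}
Set $\tau=K/(\epsilon N^2)$. Then $\|\theta\|_2\leq C_0\rho$ on $[t_0,t_0+\tau]$, and there exists $t_1\in[t_0+\tau/2,t_0+\tau]$ such that
\begin{equation}\label{eq:half}
\|(I-P_N)\theta(t_1)\|_2\leq\rho/2\,.
\end{equation}
\end{proposition}
\begin{proof}
We take $t_0=0$ and denote by $\tn{\cdot}$ the norm of $L^2((0,\tau)\times D)$. Put
\[
h=1/N\,,\qquad\Eg=h\rho\,\epsilon^{-1/2}\,.
\]
Constants denoted by $C$ depend only on $r$, and in particular not on $K$. The value of $K$ is fixed in Step 5. After that $\eta$ is chosen small and $N_*$ large, and $\eta_1$ is chosen last.

\medskip\noindent{\em Step 1: The energy estimate.}
If $\eta\leq1/r$, then $r^{-1}\leq W''\leq r$. By \eqref{eq:z1}, the left-hand side of \eqref{eq:short} is at most $2K\|U'''\|_\infty^2N_*^{-2}+3K\eta$. This is at most $1$ for suitable $\eta$ and $N_*$. Corollary \ref{cor:arnold} then gives
\begin{equation}\label{eq:energy}
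\sup_{[0,\tau]}\|\theta\|_2\leq C_0\rho\,,\qquad h\tn{\nabla\theta}\leq C_0\Eg\,.
\end{equation}

\medskip\noindent{\em Step 2: Reduction to the Rayleigh equation.}
Let $\chi:\R\to[0,1]$ be Lipschitz, supported in $[0,\tau]$, equal to $1$ on $[\tau/2,3\tau/4]$, with $|\dot\chi|\leq4/\tau$. Set $\vartheta=\chi\theta_{\neq}$ and $\varphi=\chi\phi_{\neq}$. Let $W_*=U$ in case (a), and $W_*=W(0,\cdot)$ in case (b). By \eqref{eq:theta},
\[
\partial_t\vartheta+W_*\partial_x\vartheta-W_*''\partial_x\varphi=\partial_xf_1+\partial_yf_2\qquad\text{in }\R\times D\,,
\]
where
\begin{align*}
f_1&=\dot\chi\,\partial_x^{-1}\theta_{\neq}+\epsilon\partial_x\vartheta-(W-W_*)\vartheta+(W''-W_*'')\varphi-\chi(u_1\theta)_{\neq}\,,\\
f_2&=\epsilon\partial_y\vartheta-\chi(u_2\theta)_{\neq}\,.
\end{align*}
Here $\partial_x^{-1}$ acts on functions with zero average in $x$, and its norm is at most $L$.

Take the Fourier transform in $(t,x)$, with dual variables $(\sigma,\alpha)$. Only $\alpha\neq0$ occurs. For almost every $\sigma$, the pair $(\hat\varphi,\hat\vartheta)$ solves \eqref{eq:ray} with profile $W_*$ and
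\[
c=-\sigma/\alpha\,,\qquad g_1=\hat f_1\,,\qquad g_2=\hat f_2/(i\alpha)\,.
\]
In the next two steps we deduce that
\begin{equation}\label{eq:mix}
\tn{\vartheta}\leq C\Eg\,.
\end{equation}

\medskip\noindent{\em Step 3: Proof of \eqref{eq:mix} in case {\rm(a)}.}
In this step $C'$ may also depend on $U$, $L$ and $N$. Lemma \ref{lem:compact} and Plancherel's theorem give
\[
\tn\vartheta\leq h\tn{\nabla\theta}+C'\big(\tn{f_1}+\tn{f_2}\big)\,.
\]
By Sobolev's embedding, $\|{\bf u}\theta\|_2\leq C'\|\theta\|_2\|\nabla\theta\|_2$. Using also Poincar\'e's inequality, \eqref{eq:z1}, \eqref{eq:energy} and $\tau^{-1/2}\rho\leq N^2\epsilon\Eg$, we obtain
\[
\tn{f_1}+\tn{f_2}\leq C'\big(\tau^{-1/2}\rho+(\epsilon+|z(0)|_*+\rho)\tn{\nabla\theta}\big)\leq C'\eta_1\Eg\,.
\]
For small $\eta_1$ it follows that $\tn\vartheta\leq(C_0+1)\Eg$.

\medskip\noindent{\em Step 4: Proof of \eqref{eq:mix} in case {\rm(b)}.}
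Now $W_*\in\Sg_r$, $L\epsilon\leq h^3$ and $L\rho\leq\eta h^{3/2}$. Define
\[
X=\tn\vartheta+h^{-1/2}\tn{\langle\partial_x\rangle^{1/2}\nabla\varphi}\,,
\]
where $\langle\partial_x\rangle$ is the Fourier multiplier $\la$. By \eqref{eq:energy}, $X$ is finite. Proposition \ref{prop:ray} and Plancherel's theorem give
\begin{equation}\label{eq:X}
X\leq C\big(h\tn{\nabla\theta}+h^{-1}\tn{f_1}+h^{-2}\tn{\partial_x^{-1}f_2}\big)\,.
\end{equation}
We estimate the contributions to the right-hand side separately.

\paragraph{The cutoff and the viscous terms.} Since $\tau\geq h^2/\epsilon$,
\[
h^{-1}\tn{\dot\chi\,\partial_x^{-1}\theta_{\neq}}\leq Ch^{-1}L\tau^{-1/2}\rho\leq CL\epsilon h^{-3}\Eg\leq C\Eg\,.
\]
Similarly,
\[
h^{-1}\epsilon\tn{\partial_x\vartheta}+h^{-2}\epsilon\tn{\partial_x^{-1}\partial_y\vartheta}\leq Ch\tn{\nabla\theta}\leq C\Eg\,.
\]

\paragraph{The motion of the reference flow.} From $\partial_tW=\epsilon z''$, $\epsilon\tau=Kh^2$ and \eqref{eq:hyp} we get, on $[0,\tau]$,
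\[
\|W-W_*\|_\infty\leq K\eta h^2\,,\qquad\|W''-W_*''\|_2\leq K\eta h^{1/2}\,.
\]
By \eqref{eq:sob}, $\sup_y\|\varphi(\cdot,y)\|_{L^2_x}\leq\|\nabla\varphi\|_2$. Consequently,
\[
h^{-1}\tn{(W-W_*)\vartheta}+h^{-1}\tn{(W''-W_*'')\varphi}\leq CK\eta X\,.
\]

\paragraph{Horizontal transport.} We have
\[
\chi(u_1\theta)_{\neq}=(\Pi u_1)\vartheta+(\theta\,\partial_y\varphi)_{\neq}\,.
\]
The function $\Pi u_1$ has zero mean and derivative $\Pi\theta$, so $\|\Pi u_1\|_\infty\leq C\rho$. For the second term we use Ladyzhenskaya's inequality and the elliptic estimate $\|\nabla\varphi\|_{H^1}\leq C\|\vartheta\|_2$. With our normalization of the measure, and for $L\geq1$, they give
\[
\|\theta\,\partial_y\varphi\|_2\leq CL^{1/2}\big(\|\theta\|_2\|\nabla\theta\|_2\|\nabla\varphi\|_2\|\vartheta\|_2\big)^{1/2}\leq CL^{1/2}\rho\,\|\nabla\theta\|_2^{1/2}\|\nabla\varphi\|_2^{1/2}\,.
\]
Integrating in time, we obtain
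\[
h^{-1}\tn{\chi(u_1\theta)_{\neq}}\leq Ch^{-1}\rho X+CL^{1/2}\rho\,h^{-5/4}(\Eg X)^{1/2}\leq C\eta(X+\Eg)\,.
\]

\paragraph{Vertical transport.} Here $\chi u_2=-\partial_x\varphi$. Bounding each Fourier coefficient by the $L^1_x$ norm shows that $\|\partial_x^{-1}g_{\neq}\|_{L^2_x}\leq CL\|g\|_{L^1_x}$. Moreover, \eqref{eq:sob} implies
\[
\sup_y\|\partial_x\varphi(\cdot,y)\|_{L^2_x}\leq\|\langle\partial_x\rangle^{1/2}\nabla\varphi\|_2\,.
\]
The Cauchy--Schwarz inequality in $x$ now gives
\[
\|\partial_x^{-1}(\chi u_2\theta)_{\neq}\|_2\leq CL\|\theta\|_2\,\|\langle\partial_x\rangle^{1/2}\nabla\varphi\|_2\,.
\]
Hence
\[
h^{-2}\tn{\partial_x^{-1}(\chi u_2\theta)_{\neq}}\leq CL\rho\,h^{-3/2}X\leq C\eta X\,.
\]

Inserting these bounds in \eqref{eq:X}, we find $X\leq C\Eg+CK\eta(X+\Eg)$. Choosing $\eta$ so that $CK\eta\leq1/2$ proves \eqref{eq:mix}.

\medskip\noindent{\em Step 5: Proof of \eqref{eq:half}.}
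We have $(I-P_N)\theta=\theta_{\neq}+(\Pi-P_N)\theta$ and $\|(\Pi-P_N)\theta\|_2\leq h\|\nabla\theta\|_2$. By \eqref{eq:energy} and \eqref{eq:mix},
\[
\frac4\tau\int_{\tau/2}^{3\tau/4}\|(I-P_N)\theta\|_2^2\,dt\leq\frac{C\Eg^2}\tau=\frac{C\rho^2}K\,.
\]
As $C$ does not depend on $K$, we may fix $K\geq4C$. Then \eqref{eq:half} holds at some time in $[\tau/2,3\tau/4]$.
\end{proof}

\section{Nonlinear stability}\label{sec:6}
In this section we prove Theorems \ref{thm:1} and \ref{thm:2}. We assume $\delta>0$, and increase $N_*$ so that
\begin{equation}\label{eq:Nstar}
\frac{\pi^2K}{4N_*^2}\leq\frac{\log2}2\,.
\end{equation}

\subsection{The iteration}
Let $\rho_n=2^{-n}\delta$. Suppose that $(N_n)_{n\geq0}$ is a bounded nondecreasing sequence with $N_0\geq N_*$ and
\begin{equation}\label{eq:S}
S:=C_0\sum_{n\geq0}\rho_nN_n^{3/2}\leq\eta\,.
\end{equation}
Suppose also that, for every $n$, one of the conditions (a) and (b) of Proposition \ref{prop:step} holds with $N=N_n$, $\rho=\rho_n$, and $S$ in place of $|z(t_0)|_*$. Such sequences are chosen in the next two subsections.

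We construct times $t_n$ and reference flows $W_n=U+\sum_{i<n}z_i$ on $[t_n,\infty)$ with the following properties. The flow $U+z_i$ has bandwidth $N_i$, and
\begin{equation}\label{eq:ind}
\|\omega(t_n)-W_n'(t_n)\|_2\leq\rho_n\,,\qquad\|z_i'(t)\|_2\leq C_0\rho_i\,e^{-\pi^2\epsilon(t-t_{i+1})/4}\quad(i<n,\ t\geq t_{i+1})\,.
\end{equation}
Start with $t_0=0$ and $W_0=U$. Assume that \eqref{eq:ind} holds for some $n$. Then $W_n$ has bandwidth $N_n$. By \eqref{eq:z2} and the monotonicity of $(N_i)$, at time $t_n$ we have
\[
|W_n-U|_*\leq S\,,\qquad\|(W_n-U)^{(4)}\|_2\leq SN_n^{3/2}\,.
\]
Proposition \ref{prop:step} therefore applies to $\theta_n=\omega-W_n'$. It provides a time $t_{n+1}$ with
\begin{equation}\label{eq:times}
\frac K{2\epsilon N_n^2}\leq t_{n+1}-t_n\leq\frac K{\epsilon N_n^2}\,,\qquad\sup_{[t_n,t_{n+1}]}\|\theta_n\|_2\leq C_0\rho_n\,,
\end{equation}
and $\|(I-P_{N_n})\theta_n(t_{n+1})\|_2\leq\rho_{n+1}$. Define $z_n$ on $[t_{n+1},\infty)$ by $z_n'(t_{n+1})=P_{N_n}\theta_n(t_{n+1})$. Then \eqref{eq:ind} holds for $n+1$. Since $(N_n)$ is bounded, $t_n\to\infty$.

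Let $t\in[t_n,t_{n+1}]$. As $W_n$ does not depend on $x$, \eqref{eq:times} gives
\begin{equation}\label{eq:nonzero}
\|(I-\Pi)\omega(t)\|_2\leq C_0\,2^{-n}\delta\,.
\end{equation}
By \eqref{eq:Nstar} and \eqref{eq:times}, $e^{\pi^2\epsilon t_i/4}\leq2^{i/2}$ for all $i$. Writing $\omega-U'=\theta_n+\sum_{i<n}z_i'$, we conclude that
\[
e^{\pi^2\epsilon t/4}\|\omega(t)-U'\|_2\leq C_0\delta\sum_{i\leq n}2^{-i}\,2^{(i+1)/2}\leq5C_0\delta\,.
\]
This is \eqref{eq:main1}.

\subsection{Proof of Theorem \ref{thm:1}}
Given $\Lambda$, fix $N\geq N_*$ with $N^2\log2\geq K\Lambda$, and take $N_n=N$ for all $n$. Then $S=2C_0N^{3/2}\delta$. If $\epsilon$ and $\delta$ are sufficiently small, depending only on $U$, $L$ and $N$, both \eqref{eq:S} and condition (a) hold. This proves \eqref{eq:main1}.

For $t\in[t_n,t_{n+1}]$ we have $t\leq(n+1)K/(\epsilon N^2)$, and hence $2^{-n}\leq2e^{-\Lambda\epsilon t}$. Thus \eqref{eq:main2} follows from \eqref{eq:nonzero}.\qed

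\subsection{Proof of Theorem \ref{thm:2}}
This time the bandwidth grows as the perturbation decays. Let $\eta'=\eta/(4C_0)$ and
\[
N_n=\min\Big([L\epsilon]^{-1/3},\ \Big[\frac{2^{n/2}\eta'}{L\delta}\Big]^{2/3}\Big)\,.
\]
The sequence is bounded and nondecreasing, and $N_0\geq N_*$ if $c_0$ is small enough. Moreover,
\[
L\epsilon N_n^3\leq1\,,\qquad L\rho_nN_n^{3/2}\leq2^{-n/2}\eta'\,.
\]
Since $L\geq1$ and $\sum2^{-n/2}<4$, both \eqref{eq:S} and condition (b) hold. This proves \eqref{eq:main1}.

By \eqref{eq:times},
\[
\epsilon\,t_{n+1}\leq K\sum_{i\leq n}N_i^{-2}\leq K(n+1)[L\epsilon]^{2/3}+K\Big[\frac{L\delta}{\eta'}\Big]^{4/3}\sum_{i\geq0}2^{-2i/3}\,.
\]
The last term is at most $\epsilon T_*$, provided the constant in the definition of $T_*$ is large enough. For $t\in[t_n,t_{n+1}]$ it follows that
\[
n+1\geq K^{-1}\epsilon[L\epsilon]^{-2/3}(t-T_*)_+\,.
\]
Together with \eqref{eq:nonzero}, this gives \eqref{eq:main3} with $\Upsilon=K^{-1}\log2$.\qed

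\end{document}
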